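# Ideal triangle groups, three Hermitian forms, and a convex sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Schwartz's theorem, formerly the Goldman–Parker conjecture: a complex hyperbolic ideal triangle group is discrete and faithful when the product of its three generators is not elliptic, and is indiscrete otherwise. Discreteness comes from comparing three Hermitian forms whose sum vanishes on the sphere at infinity. One argument covers the whole interval of parameters, and it needs only two estimates, each proved by completing squares.

## 1. Introduction

How far can a Fuchsian group be deformed inside a larger Lie group before it stops being discrete? When the larger group is $\mathrm{PU}(2,1)$, the holomorphic isometry group of the complex hyperbolic plane $\mathbf{CH}^2$, the basic test case is the reflection group of an ideal triangle.

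**1.1. The Goldman–Parker conjecture.** Let $\Gamma=\mathbf Z/2*\mathbf Z/2*\mathbf Z/2$. For $s\in\mathbf R$, take three points of $\partial\mathbf{CH}^2$ with angular invariant $\arctan s$. Each pair of them spans a complex line. Sending the generators of $\Gamma$ to the order two complex reflections $I_1,I_2,I_3$ in these lines defines a representation
$$\rho_s:\Gamma\to \mathrm{PU}(2,1).$$
Put $g_s=I_1I_2I_3$. The product in any other order is conjugate to $g_s$ or to $g_s^{-1}$.

Goldman and Parker [GP] showed that $\rho_s$ is a discrete embedding for $s^2\le 35$, and that $g_s$ is elliptic exactly when $s^2>125/3$. They conjectured that $\rho_s$ is a discrete embedding throughout the range in between.

**1.2. Results and methods.** Schwartz [S1] settled the conjecture in the following sharp form, which we prove again here.

**Main Theorem.** *The representation $\rho_s$ is a discrete embedding if and only if $g_s$ is not elliptic, and this happens exactly when $s^2\le125/3$. When $g_s$ is elliptic, the image of $\rho_s$ is not discrete.*

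We write the invariant Hermitian form as a sum $a_1+a_2+a_3$ of three forms on which the generators act very simply. The sphere at infinity is then covered by three closed sets $T_1,T_2,T_3$, according to which $a_j$ is largest.

The key lemma concerns a point at which $a_1\ge a_2\ge a_3$. If we apply $I_1,I_2,I_3,I_1,\dots$ in turn, the point visits $T_3,T_1,T_2,T_3,\dots$ forever. The reason is that an explicit sequence attached to the orbit is convex when $s^2\le 125/3$. Ping-pong for arbitrary words follows formally from this lemma.

**1.3. Overview.** Section 2 states the two textbook facts that we use. Section 3 introduces coordinates and proves indiscreteness. Section 4 constructs the three forms. Section 5 proves discreteness, assuming Estimates 1 and 2, and Section 6 verifies those estimates.

**1.4. Related results.** The proof in [S1] is computer assisted. Schwartz later gave an analytic proof [S2], based on three piecewise analytic spheres. It relies on [GP] for $s^2\le35$, and on [S3] or [FP] for the endpoint.

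The simplest earlier proof that we know, and the closest to ours, is that of Gongopadhyay and Pratoussevitch [GoP1]. For $s^2\le36$ they separate a Ford ball from its translates. For $36\le s^2\le125/3$ they reparametrize the family, compute the fixed points of $g_s$, and take the Cygan bisector of these points as a wall. They then assemble a trapping region from a strip, the Ford ball and two caps. They extend this method to other triangle groups in [GoP2] and [GoP3].

The proof below does not split the parameter interval. It uses no fixed points, eigenvalues or Heisenberg geometry, and no result from the papers just mentioned.

**1.5. Sources of the ideas.** Organizing the proof around the dynamics of $g_s$ is Schwartz's idea [S1]. So is the use of Galois conjugates of the trace to prove indiscreteness; we replace his case analysis by taking a norm. Hermitian forms that are moved monotonically by $g_s$, and sum-of-squares identities for such forms, are central to [GoP1]. Our differences $E_n-E_{n-1}$ play a role similar to that of their wall. The description of the groups by Gram matrices and the trace formula are standard; see [P]. Propagating inequalities along a trivalent tree is in the spirit of Conway's climbing lemma [C] and of Bowditch's work on Markoff triples [B]. The last step is Klein's ping-pong argument.

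## 2. Background

**2.1. The complex hyperbolic plane.** Give $\mathbf C^3$ a Hermitian form $\langle\,,\rangle$ of signature $(2,1)$, linear in the first variable. The negative lines form $\mathbf{CH}^2$, and the null lines form its boundary $S^3$. If $\langle c,c\rangle=1$, the complex reflection in the line $c^\perp$ is
$$x\mapsto -x+2\langle x,c\rangle c .$$
This map lies in $\mathrm{SU}(2,1)$, which is a threefold cover of $\mathrm{PU}(2,1)$.

An isometry is *elliptic* if it fixes a point of $\mathbf{CH}^2$. Point stabilizers are compact, so an elliptic element of a discrete group has finite order.

**2.2. Two standard facts.** The *angular invariant* of three distinct points of $S^3$, with lifts $p_1,p_2,p_3$, is
$$\arg\big(-\langle p_1,p_2\rangle\langle p_2,p_3\rangle\langle p_3,p_1\rangle\big).$$

1. Two ordered triples with the same angular invariant are equivalent under $\mathrm{PU}(2,1)$. See [G, §7.1].
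2. An element of $\mathrm{SU}(2,1)$ with trace $\tau$ is elliptic if
$$f(\tau)=|\tau|^4-8\operatorname{Re}(\tau^3)+18|\tau|^2-27$$
is negative. See [G, Theorem 6.2.4].

## 3. The triangle groups

**3.1. Basic definitions.** Fix $s\in\mathbf R$. Put
$$\lambda=1-is,\qquad q=-\bar\lambda/\lambda,$$
and choose $u$ with $u^3=q$. Note that $|u|=1$. Define a Hermitian form on a basis $c_1,c_2,c_3$ by
$$\langle c_j,c_j\rangle=1,\qquad \langle c_{j+1},c_j\rangle=u,$$
with indices read mod 3. The Gram matrix has positive diagonal and determinant $2\operatorname{Re}q-2=-4/|\lambda|^2$. Hence the signature is $(2,1)$. Let $I_j$ be the complex reflection in $c_j^\perp$.

The vector $p_j=c_{j+1}-uc_j$ is orthogonal to $c_j$ and $c_{j+1}$, and so it is null. Thus the $p_j$ are the vertices of an ideal triangle with sides $c_j^\perp$. We have $\langle p_j,p_{j+1}\rangle=\bar u-u^2=2\bar u/\lambda$, and therefore
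$$-\langle p_1,p_2\rangle\langle p_2,p_3\rangle\langle p_3,p_1\rangle=8(1+is)/|\lambda|^4 .$$
The angular invariant is $\arctan s$. By Fact 1, the $I_j$ define $\rho_s$ up to conjugacy.

We use the numbers $x_j=\langle x,c_j\rangle$ as the coordinates of a vector $x$. In these coordinates $I_j$ acts by
$$x_{j-1}\mapsto 2ux_j-x_{j-1},\qquad x_j\mapsto x_j,\qquad x_{j+1}\mapsto 2\bar ux_j-x_{j+1}. \tag{1}$$

**3.2. The trace.** Write $I_j=2\Pi_j-1$, where $\Pi_jx=x_jc_j$. Each $\Pi_j$ and each $\Pi_j\Pi_k$ has trace $1$, while $\Pi_1\Pi_2\Pi_3$ has trace $q$. So $g_s$ has trace $\tau=8q-9$. Setting $m=32/(1+s^2)$, we get
$$\tau+\bar\tau=-2-m,\qquad \tau\bar\tau=1+9m, \tag{2}$$
and substitution gives
$$f(\tau)=m^2(4m-3)=m^2\,\frac{125-3s^2}{1+s^2}. \tag{3}$$

**3.3. Indiscreteness proof.**

**Lemma 3.1.** *If $s^2>125/3$, then $g_s$ is elliptic of infinite order. In particular, $\rho_s(\Gamma)$ is not discrete.*

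*Proof.* By (3) and Fact 2, $g_s$ is elliptic. Suppose that it has finite order. Then so does its matrix in $\mathrm{SU}(2,1)$, and $\tau$ is a sum of three roots of unity in some cyclotomic field. By the first equation in (2), $m$ is a nonzero algebraic integer of this field.

Each automorphism $\sigma$ of the field commutes with complex conjugation and satisfies $|\sigma(\tau)|\le3$. By the second equation in (2),
$$9\,\sigma(m)=|\sigma(\tau)|^2-1\in[-1,8].$$
So the norm of $m$ is a nonzero integer of absolute value less than $1$, which is impossible. ∎

## 4. Three Hermitian forms

**4.1. Main construction.** Define
$$a_j(x)=\operatorname{Re}\big(\lambda u\,x_{j+2}\,\bar x_{j+1}\big).$$

**Lemma 4.1.** *For every vector $x$,*
$$a_1(x)+a_2(x)+a_3(x)=\langle x,x\rangle, \tag{4}$$
$$a_k(x)+a_k(I_jx)=2|x_j|^2\qquad(k\ne j). \tag{5}$$

*Proof.* Write $x=\sum\xi_jc_j$, so that $x_j=\xi_j+u\xi_{j+1}+\bar u\xi_{j-1}$. The relations $\lambda+\bar\lambda=2$ and $\lambda u^3+\bar\lambda=0$ give
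$$\lambda u\,x_{j+1}+\bar\lambda\bar u\,x_{j-1}=2\xi_j .$$
Inserting this in $\langle x,x\rangle=\sum\xi_j\bar x_j$ gives (4). Equation (5) follows at once from (1), since $\operatorname{Re}\lambda=1$. ∎

Rescaling $x$ multiplies all three forms by the same positive number, so they can be compared at points of $S^3$. Define
$$T_j=\{x\in S^3 : a_j(x)\ge a_k(x)\text{ for all }k\}.$$

**4.2. Symmetry.** A cyclic relabelling of the $c_j$ preserves the setup of §3.1. Exchanging two of the $c_j$ replaces $(s,\lambda,u)$ by $(-s,\bar\lambda,\bar u)$. In either case the $I_j$, $a_j$ and $T_j$ are relabelled in the same way as the $c_j$. So a statement about these objects that is proved for all $s^2\le125/3$ remains true after any permutation of the indices.

**4.3. Cyclic orbits.** Given a nonzero null vector $v_0$, define $v_n$ for all $n\in\mathbf Z$ by $v_n=I_nv_{n-1}$. Put
$$z_n=u^n\langle v_n,c_n\rangle,\qquad \alpha_n=\operatorname{Re}(\lambda z_{n+1}\bar z_n),\qquad \phi_n=\alpha_{n-1}+\alpha_n-2|z_n|^2 .$$
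The indices of $v,z,\alpha,\phi$ are integers. Those of $c,I,a,T$ and of coordinates are still read mod 3.

**Lemma 4.2.** *For every $n$, the three forms take the following values at $v_n$:*
$$a_{n+2}=\alpha_n,\qquad a_{n+1}=\alpha_n-\phi_n,\qquad a_n=\alpha_n-\phi_{n+1}. \tag{6}$$
*Moreover,*
$$\phi_n+\phi_{n+1}=3\alpha_n, \tag{7}$$
$$\phi_{n-1}-\phi_n+\phi_{n+1}=6|z_n|^2, \tag{8}$$
$$z_{n+2}-2z_{n+1}=q\,(z_{n-1}-2z_n). \tag{9}$$

*Proof.* Let $x=v_n$. Since $I_j$ preserves the $j$th coordinate, we have $z_n=u^nx_n$ and $z_{n+1}=u^{n+1}x_{n+1}$. Hence $a_{n+2}(v_n)=\alpha_n$ for every $n$. Now $I_nx=v_{n-1}$ and $I_{n+1}x=v_{n+1}$, so (5) gives
$$a_{n+1}(x)=2|z_n|^2-\alpha_{n-1},\qquad a_n(x)=2|z_{n+1}|^2-\alpha_{n+1}.$$
This proves (6).

The three values in (6) add up to zero by (4), which is (7). By (7), the left side of (8) equals $3(\alpha_{n-1}+\alpha_n-\phi_n)=6|z_n|^2$.

Finally, (1) gives
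$$z_{n+2}=u^{n+2}(I_{n+1}x)_{n+2}=2z_{n+1}-u^{n+2}x_{n+2},$$
$$z_{n-1}=u^{n-1}(I_nx)_{n-1}=2z_n-u^{n-1}x_{n-1}.$$
Since $x_{n+2}=x_{n-1}$ and $u^3=q$, we obtain (9). ∎

## 5. The discreteness proof

In §§5.1–5.3 and in Section 6 we assume that $s^2\le125/3$. We write
$$t=s/5,\qquad \delta=5-3t^2 .$$
Thus $\lambda=1-5it$, and the assumption says that $\delta\ge0$.

**5.1. Two estimates.** For a cyclic orbit as in §4.3, define
$$E_n=4|z_n|^2+4|z_{n+1}|^2-2\operatorname{Re}\big((1+3it)z_{n+1}\bar z_n\big).$$

**Lemma 5.1 (Estimate 1).** *For every $n$, we have $-\phi_{n-2}\le E_n-E_{n-1}\le\phi_{n+2}$.*

**Lemma 5.2 (Estimate 2).** *If $\alpha_n\ge0$, then $E_{n+1}-E_n\ge E_n-E_{n-1}$.*

Both are proved in Section 6.

**5.2. Cyclic words.**

**Lemma 5.3 (the key lemma).** *If $a_1\ge a_2\ge a_3$ at $v_0$, then $v_n\in T_{n+2}$ for all $n\ge1$.*

*Proof.* By (6), the hypothesis says that $\phi_0\le0\le\phi_1$, and the conclusion says that $\phi_n\ge0$ for all $n\ge1$. From (8),
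$$\phi_2\ge\phi_1-\phi_0\ge0,\qquad \phi_3\ge\phi_2-\phi_1\ge-\phi_0\ge0 .$$
Suppose that $n\ge2$ and that $\phi_1,\dots,\phi_{n+1}\ge0$. Then $\alpha_1,\dots,\alpha_n\ge0$ by (7). Using Estimate 1 at the two ends and Estimate 2 in between, we get
$$\phi_{n+2}\ \ge\ E_n-E_{n-1}\ \ge\ \cdots\ \ge\ E_2-E_1\ \ge\ -\phi_0\ \ge\ 0 .$$
The lemma follows by induction. ∎

**5.3. All words.** Let $(j,k,l)$ be any ordering of $1,2,3$. Let $A_{jkl}$ be the set of $x\in S^3$ such that
$$x\in T_l,\qquad I_kx\in T_j,\qquad I_lI_kx\in T_k,\qquad I_jI_lI_kx\in T_l,\qquad\dots,$$
where the reflections and the sets both repeat with period three. Directly from the definition,
$$A_{jkl}\subset T_l,\qquad I_k(A_{jkl})\subset A_{klj}. \tag{10}$$
Put $U_j=A_{jkl}\cup A_{jlk}$.

**Lemma 5.4.** *We have $I_j(T_j)\subset U_j$, and $I_k(U_j)\subset U_k$ for $k\neq j$.*

*Proof.* Given $x\in T_j$, name the other two indices so that $a_j\ge a_k\ge a_l$ at $x$. The key lemma and §4.2 say that $I_jx\in A_{jkl}$. This proves the first inclusion. Combining it with (10), we get
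$$I_k(U_j)=I_k(A_{jkl})\cup I_k(A_{jlk})\subset A_{klj}\cup I_k(T_k)\subset U_k .\qquad ∎$$

**Corollary 5.5.** *If $s^2\le 125/3$, then $\rho_s$ is a discrete embedding.*

*Proof.* Let $V_j\subset T_j$ be the open set on which $a_j$ is strictly larger than the other two forms. It is disjoint from $U_j$, because $U_j\subset T_k\cup T_l$.

The vector with coordinates $(2,6\bar u,3u)$ has $(a_1,a_2,a_3)=(-18,6,12)$. It is null by (4), and it represents a point of $V_3$. By symmetry, every $V_j$ is nonempty.

Let $w$ be a nonempty reduced word in the generators. Choose $j$ so that $I_j$ is neither the first nor the last letter of $w$. Then $I_jwI_j$ is reduced, so by Lemma 5.4 it maps $V_j$ into $U_j$. Hence $w$ moves the open set $I_j(V_j)$ off itself.

Now fix a point $y_j\in I_j(V_j)$ for each $j$. The set
$$\{\gamma\in\mathrm{PU}(2,1):\ \gamma(y_j)\in I_j(V_j)\text{ for }j=1,2,3\}$$
is a neighborhood of the identity, and it contains the image of no nonempty reduced word. Therefore $\rho_s$ is injective and has discrete image. ∎

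**5.4. Proof of the Main Theorem.** If $s^2\le125/3$, then $\rho_s$ is a discrete embedding by Corollary 5.5. In this case $g_s$ is an element of infinite order in a discrete group, so it is not elliptic. If $s^2>125/3$, then Lemma 3.1 shows that $g_s$ is elliptic and that $\rho_s(\Gamma)$ is not discrete. ∎

## 6. Verifying the estimates

**6.1. Estimate 1.** By (8), (7) and the definition of $\phi_n$,
$$\phi_{n+2}=6|z_{n+1}|^2+3\alpha_n-2\phi_n=6|z_{n+1}|^2+4|z_n|^2+\alpha_n-2\alpha_{n-1}.$$
Since $\lambda=1-5it$, it follows that
$$\begin{aligned}
\phi_{n+2}-(E_n-E_{n-1})
&=4|z_{n-1}|^2+4|z_n|^2+2|z_{n+1}|^2\\
&\qquad-4\operatorname{Re}\big((1-it)z_n\bar z_{n-1}\big)+\operatorname{Re}\big((3+it)z_{n+1}\bar z_n\big)\\
&=\big|2z_{n-1}-(1-it)z_n\big|^2+\tfrac18\big|4z_{n+1}+(3-it)z_n\big|^2+\tfrac38\,\delta\,|z_n|^2 .
\end{aligned}$$
This is nonnegative, which proves the upper bound.

The computation used only the definitions, the relation (7), and its consequence (8). Replacing the sequence $z_n$ by $\bar z_{-n}$ replaces $\alpha_n,\phi_n,E_n$ by $\alpha_{-n-1},\phi_{-n},E_{-n-1}$, and so preserves (7). The upper bound for the new sequence, at the index $-n$, reads $E_{n-1}-E_n\le\phi_{n-2}$. This is the lower bound. ∎

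**6.2. Estimate 2.** We will use only the recurrence (9), so we may shift indices and take $n=0$. By (9), there is a number $d$ such that
$$z_2=2z_1+d,\qquad z_{-1}=2z_0+\bar qd .$$
Put $\kappa=7+3it$. Then
$$E_1=16|z_1|^2+4|d|^2+2\operatorname{Re}(\kappa z_1\bar d),\qquad
E_{-1}=16|z_0|^2+4|d|^2+2\operatorname{Re}(\bar\kappa qz_0\bar d).$$
Completing the square in $d$ gives
$$\begin{aligned}
E_1-2E_0+E_{-1}
&=\tfrac18\big|8d+\kappa z_1+\bar\kappa qz_0\big|^2+\tfrac18\big(64-|\kappa|^2\big)\big(|z_0|^2+|z_1|^2\big)\\
&\qquad+\tfrac14\operatorname{Re}\Big(\big(16(1+3it)-\kappa^2\bar q\big)z_1\bar z_0\Big).
\end{aligned}$$
Both remaining coefficients are multiples of $\delta$. First, $64-|\kappa|^2=3\delta$. Second, since $\bar q=-\lambda/\bar\lambda$,
$$\begin{aligned}
\bar\lambda\big(16(1+3it)-\kappa^2\bar q\big)&=16(1+3it)(1+5it)+(7+3it)^2(1-5it)\\
&=(5-3t^2)(13-15it)\\
&=\delta\,(16-3\bar\lambda).
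\end{aligned}$$
Using $1/\bar\lambda=\lambda/(1+s^2)$, we conclude that
$$E_1-2E_0+E_{-1}=\tfrac18\big|8d+\kappa z_1+\bar\kappa qz_0\big|^2+\delta\left(\tfrac38|z_1-z_0|^2+\frac{4\alpha_0}{1+s^2}\right).$$
This is nonnegative when $\alpha_0\ge0$. ∎

*Remark.* The formula for $E_n$ comes from the parabolic case $\delta=0$. There the characteristic polynomial of (9) has the simple root $\theta=(1-3it)/4$ and the double root $\kappa/8$, both of modulus one. Hence
$$E_n=4|z_{n+1}-\theta z_n|^2=4|A+Bn|^2$$
for some constants $A$ and $B$, and this sequence is visibly convex. For the other parameters we keep the same expression in $t$.
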